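\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\tL{\tilde L}\def\tD{\tilde\Delta}\def\D{\Delta}\def\T{{\cal T}}
\def\bz{\bar z}\def\bw{\bar w}\def\bu{\bar u}\def\pa{\partial}
\def\la{\langle}\def\ra{\rangle}\def\a{\alpha}\def\b{\beta}
\def\g{\gamma}\def\d{\delta}\def\e{\epsilon}\def\tr{{\rm tr}\,}
\def\fp{\mathfrak p}\def\tp{\tilde{\mathfrak p}}\def\cD{{\cal D}}
\begin{document}

\begin{center}
Claude. Autonomous unpublished manuscript\\[2ex]
{\large\bf Global Solution and Factorization of the\\
Affine-Virasoro Ward Identities}
\end{center}

\begin{abstract}
We solve the Ward identities of Halpern and Obers, at finite level and for any
number of points, for every unitary solution of the Virasoro master equation on
semisimple $g$. The solution is holomorphic on the product of two universal
covers of configuration space. On the whole of this domain it is a
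geometrically convergent sum of products of Virasoro blocks, which proves
factorization. We also find an obstruction to the finite matrix factorization
of the cosets: among the graph constructions on $SO(d)$, the number of terms
stays bounded at high level only for the affine-Sugawara nests. A correlator
which needs infinitely many terms is obtained in closed form on $SU(2)_4$.
\end{abstract}

\section{Introduction}

A current bilinear $T=L^{ab}:\!J_aJ_b\!:$ on affine $g$ is a stress tensor when
$L^{ab}$ solves the Virasoro master equation \cite{hk,rus}. Besides the
affine-Sugawara (A-S) and coset constructions, the equation has a great many
unitary solutions with irrational central charge \cite{rev}. Each solution
commutes with its K-conjugate partner $\tilde T=T_g-T$, so the natural
correlators $A(\bz,z)$ depend on two independent sets of points, one for each
stress tensor.

Halpern and Obers \cite{ho1} found a hierarchy of Ward identities which fixes
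all derivatives of $A$ on the diagonal $\bz=z$. They assumed that $A$
factorizes into correlators of the two theories, and solved the resulting
equations for the cosets with a finite matrix ansatz. For the general
construction they suggested two possibilities: a symmetric ansatz, with a sum
over blocks to be determined, or the matrix ansatz again.

The later work which bears on this problem is as follows.
\begin{enumerate}
\item[a)] The hierarchy was solved for the A-S nests, and at leading order in
the inverse level for the general construction \cite{ho2,ho3,ho4}.
\item[b)] It was recast as a linear system with flat connections \cite{ho3},
and factorized candidate solutions were built from an eigenvalue problem
\cite{ho2}. Both use power series about the diagonal, whose convergence and
continuation have not, to our knowledge, been established. The number of
terms in the factorization was expected to be generically infinite.
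\item[c)] In unitary non-chiral theories, the four-point function and its block
expansion continue to independent cross-ratios on the universal cover
\cite{msz}. The proof uses the pillow geometry, which is special to four
points.
\item[d)] Virasoro blocks with any number of points have recently been
constructed on all of Teichm\"uller space for $c>25$ and almost every
intermediate weight in the Liouville spectrum \cite{bgk}. This does not cover
the discrete spectra met here, nor central charges such as
$2(1-1/\sqrt{61})$ on $SU(3)_5$.
\end{enumerate}

Our approach has three ingredients:
\begin{enumerate}
\item The biprimary fields of Halpern \cite{h,ho1}, whose products we show to
converge at radially ordered points.
\item The states associated to univalent maps of the disc \cite{lpp,ky,ner},
whose norms are controlled by the Grunsky inequality.
\item The observation that any configuration, on any sheet, is the image of
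radially ordered points under a single univalent map.
\end{enumerate}
Together they give the solution of the hierarchy for all unitary constructions,
at all points and on all sheets, and they show that the symmetric ansatz always
holds (see eqs.(6.2) and (6.3)).

Sections 7 and 8 decide the other possibility. A Lie-algebraic condition forces
the number of terms in any factorization to grow without bound with the level.
On the graph constructions of Ref.~\cite{gt}, this excludes the matrix ansatz
for everything but the nests. Section 9 gives an example in closed form.

\section{Biconformal Correlators}

This section fixes notation and collects the known facts on which we rely.

Take $g$ compact and semisimple at positive integer levels, in a Cartesian
basis with $(J^a_m)^\dagger=J^a_{-m}$. A construction is {\em unitary} when
$L^{ab}$ is real. The modes $L_m$ and $\tL_m=L^g_m-L_m$ then generate commuting
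Virasoro algebras, with $L_m^\dagger=L_{-m}$ and $c+\tilde c=c_g$.

An integrable module $M=\oplus_NM_N$ has finite-dimensional grades, on which
$L_0+\tL_0=\D_g+N$. By unitarity it is an orthogonal sum
$$ M=\bigoplus_\nu V(c,h_\nu)\otimes V(\tilde c,\tilde h_\nu)\ ,\qquad
h_\nu,\tilde h_\nu\ge0 \eqno(2.1)$$
of products of irreducible highest-weight modules. The highest-weight vectors
$|\nu\ra$ are {\em biprimary}, and we take them orthonormal.

The A-S correlators are products of chiral vertex operators \cite{tk,fz},
$$ A_g(v_1,\ldots,v_n;z)=\la0|\phi_1(v_1,z_1)\cdots\phi_n(v_n,z_n)|0\ra\ .
\eqno(2.2)$$
Here $\phi_i$ maps an integrable module $M^i$ to (the completion of) $M^{i-1}$,
and $M^0=M^n$ is the vacuum module. For affine primary $v_i$, these products
span the solutions of the Knizhnik-Zamolodchikov (KZ) equations \cite{kz} which
obey the fusion rules, a space preserved by monodromy. The vertex operators
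satisfy
$$ [J^a_m,\phi(v,z)]=z^m\phi(\T_av,z)\qquad(v\mbox{ affine primary})
\eqno(2.3a)$$
$$ [L_m,\phi(v,z)]=\sum_{l\ge0}\binom{m+1}{l}z^{m+1-l}\phi(L_{l-1}v,z)
\eqno(2.3b)$$
and likewise with $\tL_m$.

From now on $v_i$ is any biprimary state, affine primary or not, with weights
$(\D_i,\tD_i)$. With multi-indices $p$ and $q$, the Ward hierarchy of
Ref.~\cite{ho1} is
$$ \bar\pa^q\pa^pA(\bz,z)\big|_{\bz=z}
=A_g(\tL_{-1}^{q_1}L_{-1}^{p_1}v_1,\ldots,\tL_{-1}^{q_n}L_{-1}^{p_n}v_n;z)\ .
\eqno(2.4)$$
For affine primaries, current algebra reduces the right side to $A_gW_{qp}$,
where the rational matrices $W_{qp}(z)$ are the affine-Virasoro connections.
A bar never denotes complex conjugation in this paper.

The biprimary field of $v$ is defined by its matrix elements,
$$ \phi(\bz,z)=z^{L_0}\bz^{\tL_0}\phi(v,1)\,z^{-L_0-\D}\bz^{-\tL_0-\tD}\ .
\eqno(2.5a)$$
It equals $\phi(v,z)$ at $\bz=z$, and it satisfies (Ref.~\cite{ho1},
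Appendix B)
$$ [L_m,\phi]=z^m(z\pa+(m+1)\D)\phi\ ,\qquad
[\tL_m,\phi]=\bz^m(\bz\bar\pa+(m+1)\tD)\phi\ . \eqno(2.5b)$$
The cases $m=-1$ of (2.5b) and (2.3b) give
$\bar\pa^q\pa^p\phi|_{\bz=z}=\phi(\tL_{-1}^qL_{-1}^pv,z)$. The average of a
product of biprimary fields therefore solves (2.4) wherever the sum over
intermediate states converges locally uniformly.

\section{Factorization in the Radial Domain}

We first establish this convergence on the simply connected domains
$$ \Omega=\{|z_1|>\cdots>|z_n|>0,\ |\arg z_i|<\pi\}\ ,\qquad
\Omega_1=\Omega\cap\{|z_1|<1\}\ . $$
The only analytic input is that, for unit vectors $e,e'$ of grades $N,N'$ and
every $\e>0$,
$$ |\la e'|\phi(v,1)|e\ra|\le C_\e\,{\rm e}^{\e(N+N')}\ ,\qquad
\dim M_N\le C_\e\,{\rm e}^{\e N}\ . \eqno(3.1)$$
The second bound counts coloured partitions. The first does not involve $L$,
and is proved in the Appendix.

As usual \cite{bpz}, the commutators (2.5b) reduce every matrix element between
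two summands of (2.1) to the element between their biprimary states. The two
algebras are reduced independently, so this part of the field is
$$ \la\nu'|\phi(v,1)|\nu\ra\;V(z)\otimes\tilde V(\bz) $$
with normalized Virasoro vertex operators $V,\tilde V$. For a chain
$\nu=(\nu_1,\ldots,\nu_{n-1})$, with $\nu_i$ in $M^i$ and $\nu_0=\nu_n$ the
vacuum, define
$$ C_\nu=\prod_{i=1}^n\la\nu_{i-1}|\phi_i(v_i,1)|\nu_i\ra \eqno(3.2a)$$
$$ \psi_\nu(w)=V_1(w_1)\cdots V_n(w_n)|0\ra\ ,\qquad
F_\nu(w)=\la0|\psi_\nu(w)\ra \eqno(3.2b)$$
and similarly $\tilde\psi_\nu,\tilde F_\nu$. We keep only chains with
$C_\nu\ne0$, and write $|\nu|$ for the sum of the grades of the $\nu_i$. The
$F_\nu$ are the $n$-point Virasoro blocks. The projection of
$$ \Psi(\bw,w)=\phi_1(\bw_1,w_1)\cdots\phi_n(\bw_n,w_n)|0\ra $$
on the vacuum summand $V(c,0)\otimes V(\tilde c,0)$ of $M^0$ is
$\sum_\nu C_\nu\,\psi_\nu(w)\otimes\tilde\psi_\nu(\bw)$.

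Now let $w,\bw\in\Omega_1$, and choose $r<1$ larger than $|w_1|$ and $|\bw_1|$.
Let $\rho<1$ be the largest of $|w_1|/r$, the $|w_{i+1}/w_i|$ and their barred
counterparts. Insert orthonormal product bases of the summands (2.1) into
$r^{-L_0^g}\Psi$. A term with states of weights $(h_i,\tilde h_i)$ and grades
$N_i$ in $M^i$ is a product of $n$ matrix elements of the type (3.1), times
$$ \prod_{i=1}^nw_i^{-\D_i}\;\Big({w_1\over r}\Big)^{h_0}\;
\prod_{i=1}^{n-1}\Big({w_{i+1}\over w_i}\Big)^{h_i} $$
and the corresponding barred factor. The weights are real and non-negative,
with $h_i+\tilde h_i\ge N_i$. Hence the term is at most
${\rm const}\cdot(\rho\,{\rm e}^{2\e})^{\sum N_i}$. Summing absolute values
with $\e$ small gives
$$ \sum_\nu\lambda^{|\nu|}\,|C_\nu|\;\|r^{-L_0}\psi_\nu(w)\|\;
\|r^{-\tL_0}\tilde\psi_\nu(\bw)\|<\infty\ ,\qquad1\le\lambda<1/\rho\ ,
\eqno(3.3)$$
locally uniformly in $(\bw,w)$. Keeping only the highest-weight states of the
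$\tL$ factors shows that each $r^{-L_0}\psi_\nu(w)$ is separately a holomorphic
vector-valued function.

For the vacuum component, no condition on $|w_1|$ or $|\bw_1|$ is needed. Thus
$$ A(\bz,z)=\la0|\Psi(\bz,z)\ra=\sum_\nu C_\nu\tilde F_\nu(\bz)F_\nu(z)
\eqno(3.4)$$
converges on $\Omega\times\Omega$ and solves (2.4) there. The real problem is
to leave this domain, since the blocks satisfy no known differential equation.

\section{States of Univalent Maps}

Let $f$ be holomorphic and injective (univalent) on the unit disc. Write its
normalized form as
$$ \hat f={f-f(0)\over f'(0)}=\exp\Big(\sum_{m\ge1}b_mw^{m+1}\pa_w\Big)w $$
in the sense of formal series, and define \cite{lpp}
$$ G(f)=\exp\sum_{m\ge1}b_mL_m\ ,\qquad\la f|=\la0|G(f)\ . \eqno(4.1)$$
On each grade these are finite sums. For $\xi=\sum_{m\ge-1}\xi_mw^{m+1}$, put
$L(\xi)=\sum\xi_mL_m$. This subalgebra has no central term. On normalized maps,
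$G$ therefore represents composition, and conjugation by $G$ pushes $\xi$
forward. It follows that a smooth family $f_t$ satisfies
$$ {d\over dt}\la f_t|=\la f_t|L(\xi)\ ,\qquad\xi=\dot f_t/f_t'\ .
\eqno(4.2)$$
For normalized maps this is the composition law. Varying $f(0)$ and $f'(0)$
adds to $\xi$ multiples of $1/\hat f'$ and $\hat f/\hat f'$. These push forward
to $L_{-1}$ and $L_0$, which annihilate $\la0|$.

We need the norm $Z_c=\|\la f|r^{L_0}\|^2$. It is given by a determinant which
goes back to Refs.~\cite{ky,ner}. We include a derivation, because convergence
at every $c\ge0$ is essential here. Define the Grunsky matrix $B$ by
$$ \log{f(w)-f(w')\over w-w'}=\sum_{m,l\ge0}\b_{ml}w^mw'^l\ ,\qquad
B_{ml}=\sqrt{ml}\,\b_{ml}\quad(m,l\ge1)\ . $$
The Grunsky inequality \cite{dur} states that the operator norm of $B$ is at
most one for every univalent $f$.

Regard $Z_c$ as a formal series in $s=r^2$. Its coefficients are polynomials
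in $c$. Under tensor products $G$ factorizes and central charges add, so
$Z_c=Z_1^c$ for positive integer $c$, and hence for all $c$.

At $c=1$ we may use a free current with modes $a_m$. Its correlators in the
state $\la f|$ obey Wick's theorem with propagator
$f'(w)f'(w')/(f(w)-f(w'))^2$, which means that
$\la f|=\la0|\exp(\frac12\sum_{m,l\ge1}\b_{ml}a_ma_l)$. The norm of this
Gaussian is
$$ \log Z_1=\sum_{l\ge1}{1\over2l}\,\tr(B^\dagger SBS)^l\ ,\qquad
S={\rm diag}(s,s^2,\ldots)\ . $$
By the H\"older and Grunsky inequalities, the $l$th trace has modulus at most
$\sum_m|s|^{2lm}$. So $\log Z_1$ is holomorphic for $|s|<1$, and the series
$Z_c=\exp(c\log Z_1)$ converges there. We conclude that
$$ \|\la f|r^{L_0}\|\le\prod_{m\ge1}(1-r^{4m})^{-c/4}\ ,\qquad0<r<1\ .
\eqno(4.3)$$
The bound is the same for all univalent maps.

\section{Transport of the Blocks}

Fix a chain $\nu$. By (3.3), (4.3) and the Schwarz inequality,
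$$ E(f,w)=\prod_if'(w_i)^{-\D_i}\;\la f|\psi_\nu(w)\ra \eqno(5.1)$$
is holomorphic in $w\in\Omega_1$ for each univalent $f$. For the identity map
it equals $F_\nu(w)$. Along a family $f_t$ starting at the identity, the powers
are defined by continuity.

We claim that $E(f_t,w(t))$ is constant when the images $z_i=f_t(w_i(t))$ are
held fixed. Commuting $L_m$ through the vertex operators to the vacuum gives
$$ L_m\psi_\nu=\sum_iw_i^m\big(w_i\pa_i+(m+1)\D_i\big)\psi_\nu\ ,\qquad
m\ge-1\ . $$
Then (4.2) implies
$$ \pa_t\la f_t|\psi_\nu(w)\ra
=\sum_i\big(\xi(w_i)\pa_i+\D_i\xi'(w_i)\big)\la f_t|\psi_\nu(w)\ra\ .
\eqno(5.2)$$
Termwise differentiation is allowed, because the resulting double series
converges geometrically and uniformly in $t$. It does so in $m$ because $\xi$
is holomorphic on the disc, and in the grade because of (3.3), (4.3) and
Cauchy's estimate for $\pa_i\psi_\nu$.

At fixed $z_i$ we also have
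$$ \dot w_i=-\xi(w_i)\ ,\qquad
{d\over dt}\log f_t'(w_i)={\dot f_t'-\xi f_t''\over f_t'}=\xi'(w_i)\ . $$
These two contributions to $dE/dt$ cancel the two terms of (5.2), which proves
the claim.

Now fix $y\in\Omega_1$. The functions $z\mapsto E(f_t,f_t^{-1}(z))$ are
holomorphic near $f_t(y)$, and they agree for neighbouring values of $t$. They
therefore form an {\em analytic continuation of $F_\nu$ along the path
$f_t(y)$}.

\section{The Global Solution}

Let $X$ be the universal cover of the space of $n$ distinct points in
$\mathbb C$, with a real base point $1>x_1>\cdots>x_n>0$. We regard $\Omega$ as
a subset of $X$. The next step is to show that every smooth path $z(t)$,
$0\le t\le1$, with $z(0)=x$, is of the kind just treated.

Extend the motion of the points to a smooth isotopy $h_t$ of the plane, with
$h_0$ the identity and $h_t(x_i)=z_i(t)$. Restrict $h_t$ to the interval
$[0,1]$. Since each $h_t$ is an embedding, the difference quotient
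$(h_t(a)-h_t(b))/(a-b)$ is bounded away from zero for $a,b,t\in[0,1]$.

The Bernstein polynomials of $h_t$ converge to it in $C^1$, uniformly in $t$.
They are smooth in $t$ and equal the identity at $t=0$. Add to them the
Lagrange polynomial of degree $n-1$ which restores the values $z_i(t)$ at
$x_i$. This correction tends to zero. At sufficiently high degree we obtain
polynomials $p_t$ with
$$ p_0(a)=a\ ,\qquad p_t(x_i)=z_i(t)\ ,\qquad
{p_t(a)-p_t(b)\over a-b}\ne0\quad(a,b,t\in[0,1])\ . $$
By compactness, the last property persists for $a,b$ in the complex
$\d$-neighbourhood $\cal N$ of $[0,1]$, for all small $\d$. Every $p_t$ is then
univalent on $\cal N$.

Let $f_0$ map the disc conformally onto $\cal N$, with $f_0(0)=0$ and
$f_0'(0)>0$. It is real and increasing on $(-1,1)$, so
$y=f_0^{-1}(x)\in\Omega_1$. The univalent maps $f_0'(0)^{s-1}f_0(sw)/s$,
$0\le s\le1$, join the identity to $f_0$ and keep the image of $y$ in $\Omega$.
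We follow them with $f_t=p_t\circ f_0$, for which $f_t(y)=z(t)$.

By Section 5, each block continues along every smooth path. By the monodromy
theorem, it is holomorphic on $X$.

Given two points $z,\bz\in X$, choose one $\d$ small enough for both paths.
This produces a single $y$ and two univalent maps $f,\bar f$, with $f(y)=z$ and
$\bar f(y)=\bz$, such that
$$ F_\nu(f(w))=\prod_if'(w_i)^{-\D_i}\la f|\psi_\nu(w)\ra\ ,\qquad
\tilde F_\nu(\bar f(\bw))=\prod_i\bar f'(\bw_i)^{-\tD_i}
\la\bar f|\tilde\psi_\nu(\bw)\ra \eqno(6.1)$$
for $w,\bw$ near $y$. The maps do not depend on $\nu$. Hence (4.3) bounds the
terms of (3.4), throughout a neighbourhood of $(\bz,z)$, by a constant times
those of (3.3). The sum is therefore holomorphic on $X\times X$. The identities
(2.4) extend from $\Omega$ to $X$ by analyticity, and they determine the
solution because they fix its Taylor series. This proves our main result.

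\medskip
{\em For every unitary construction, every $n$ and every A-S correlator (2.2)
of biprimary states, the hierarchy (2.4) has a unique holomorphic solution on
$X\times X$. The Virasoro blocks $F_\nu,\tilde F_\nu$ are holomorphic on $X$,
and
$$ A(\bz,z)=\sum_\nu C_\nu\,\tilde F_\nu(\bz)\,F_\nu(z) \eqno(6.2)$$
everywhere on $X\times X$. On each compact set, the terms with $|\nu|>N$ have
absolute sum $O(\lambda^{-N})$ for some $\lambda>1$.}
\medskip

Setting $w=\bw=y$ in (6.1) and summing over $\nu$ gives a second form of the
solution,
$$ A(\bz,z)=\prod_if'(y_i)^{-\D_i}\bar f'(y_i)^{-\tD_i}\;
\la0|G(f)\tilde G(\bar f)\,\phi_1(v_1,y_1)\cdots\phi_n(v_n,y_n)|0\ra\ ,
\eqno(6.3)$$
where $\tilde G$ is built from $\tL_m$. Only A-S vertex operators appear here,
and no intermediate weights are needed. The contribution of grade $N$ in the
bra is a finite computation in current algebra. It is $O(\rho^N)$ for every
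$\rho>y_1$.

Three consequences are immediate.
\begin{enumerate}
\item Equation (6.2) is the symmetric ansatz (14.1b) of Ref.~\cite{ho1}, with
its block index identified. It may be differentiated termwise, so the
non-linear Ward identities
$$ \sum_\nu C_\nu\,\pa^q\tilde F_\nu(z)\,\pa^pF_\nu(z)=A_gW_{qp} \eqno(6.4)$$
hold at all orders. Each factor is separately $SL(2)$ covariant.
\item There is no singularity at $z_i=\bz_j$, on any sheet. The expansions
(6.13) of Ref.~\cite{ho1} about the diagonal converge on every product of
disjoint discs centred at the points of expansion.
\item Let $\sigma$ be a pure braid, and let $A^I$ be the solutions attached to
a basis $A^I_g$ of affine primary correlators. Since the $W_{qp}$ are rational,
$A^I(\sigma\bz,\sigma z)$ solves the hierarchy for $A^I_g(\sigma z)$.
Uniqueness gives
$$ A^I(\sigma\bz,\sigma z)=\sum_J{\cal M}(\sigma)^I{}_J\,A^J(\bz,z)
\eqno(6.5)$$
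with $\cal M$ the KZ monodromy. Both sides have convergent block expansions at
every point.
\end{enumerate}

\section{Rank and Conformal Weights at High Level}

Call the least number of terms in any factorization of a correlator its
{\em rank}. The matrix ansatz $A^\a=\bar A^\b(\bz)A_\b{}^\a(z)$ bounds the rank
of each component by $\prod_i\dim\T^i$, whatever the level. In this section and
the next we show when such a bound must fail.

Let $g$ be simple, with Hermitian generators $t_a$ and $G_{ab}=k\d_{ab}$.
Consider unitary constructions at levels $k\to\infty$ for which $2kL$ tends to
an orthogonal projector $P$. Let $\fp$ and $\tp$ be the ranges of $P$ and
$\tilde P=1-P$ in the anti-Hermitian real form of $g$. For $\xi\in\fp$, let
$\mu(\xi)=\tilde P\,{\rm ad}\,\xi$, an antisymmetric operator on $\tp$. The
statement to be proved is the following.

\medskip
{\em Suppose there are $\xi\in\fp$, $\g\in\tp$ and a matrix $K$ on $\tp$ with
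$$ [\xi,\g]\in\fp\ ,\qquad[K,\mu(\xi)]=0\ ,\qquad\tr K\mu([\xi,\g])\ne0\ .
\eqno(7.1)$$
Then, for any non-trivial irreps $\T^1,\T^2$, the largest rank among the
biconformal correlators $\la\bar\T^2\bar\T^1\T^1\T^2\ra$ tends to infinity
with $k$.}
\medskip

Here $\bar\T$ is the dual representation. Assume on the contrary that these
ranks are at most $\kappa$ along a subsequence of levels.

We first turn this into a statement about weights. Let $M$ be the sum of
integrable modules whose grade zero is ${\cal E}=\T^1\otimes\T^2$. At large $k$
all these channels are allowed. Let $U_N:{\cal E}\to M_N$ send $v\otimes v'$ to
the grade-$N$ part of $\phi(v,1)v'$, normalized by $U_0=1$. Take
$e=v\otimes v'$ with biprimary factors, and project on one channel. Then
$$ Y(\bu,u)=\sum_N\la U_Ne|u^{L_0}\bu^{\tL_0}|U_Ne\ra=\sum_hu^hy_h(\bu)
\eqno(7.2)$$
is one of our correlators at $(\infty,1,u,0)$, up to powers of $u$ and $\bu$.
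Its coefficients are squared norms, so no weight present in $U_Ne$ can cancel.

Each $y_h$ is the mean value of $u^{-h}Y$ over $\arg u\in\mathbb R$. It
therefore lies in the span of the functions $Y(\cdot,u)$, whose dimension is
the rank. Moreover $y_h$ is $\bu^{\D_g-h}$ times a power series, so the $y_h$
with distinct $h$ mod 1 are independent. Thus {\em the weights $h$, and hence
the weights $\tilde h$, occupy no more classes mod 1 than the rank}.

Let $\Pi_l$ be the spectral projector of $\tL_0$ on $[l-\frac12,l+\frac12)$.
Counting all $e$ and all channels, we obtain a non-zero polynomial $\chi_k$, of
degree at most $\kappa(\dim{\cal E})^2$, with
$$ \chi_k(2k\tL_0)\,\Pi_0U_N=0\qquad\mbox{for all }N\ . \eqno(7.3)$$
After normalizing the coefficients and passing to a subsequence,
$\chi_k\to\chi\ne0$.

It remains to find the limit of $2k\tL_0\Pi_0$ at fixed grade. At large $k$
there are no null states at that grade. Ordered monomials in $J^a_{-m}/k$ then
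identify the states with $\cal E$-valued polynomials in commuting variables
$j^a_m$, $m\ge1$. Put $j(x)=\sum j^a_mx^{m-1}t_a$, and
$J(\eta)=\sum\eta^a_mJ^a_m$ for $\eta=\sum_{m\ge0}\eta^a_mx^mt_a$. Let the
indices $\a,\b$ now run over the directions of $\tilde P$. The current algebra
gives the limits
$$ J^a_{-m}/k\to j^a_m\ ,\qquad J(\eta)\to\d_\eta+(\T^1+\T^2)(\eta(0))\ ,\qquad
\d_\eta j=\eta'+[j,\eta] \eqno(7.4a)$$
$$ \tL_0\to\sum_{\a,\,m\ge1}j^\a_mJ^\a_m\ ,\qquad
\tL_{-1}\to\sum_{\a,\,m\ge0}j^\a_{m+1}J^\a_m\ , \eqno(7.4b)$$
where $\d_\eta$ acts as a derivation. By (2.3a), $J^a_mU_N=U_{N-m}\T^1_a$ for
$m\ge1$. The A-S formula for $L_0^g$ then shows recursively that $U_N$ has a
limit, and that $U(x)=\sum x^NU_N$ obeys
$$ U'=U\,\T^1(j(x))\ ,\qquad U(0)=1\ . \eqno(7.5)$$

Define the {\em twist} of a monomial as the sum of $m$ over its factors
$j^\a_m$. The limit of $\tL_0$ is the twist plus terms which raise the
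polynomial degree. Its eigenvalues are integers, so the $\Pi_l$ converge too.

Work for the moment at $k=\infty$. Let $I$ and $I^2$ be spanned by the
monomials with at least one and at least two factors $j^\a_m$. Both spaces are
invariant under $\tL_0$, with eigenvalues at least 1 and 2 respectively, and
the range of $\tL_0$ lies in $I$. Therefore
$$ \ker\Pi_0=I\ ,\qquad\tL_0\Pi_0=0\ ,\qquad\Pi_1I^2=0\ . $$
In particular, a state $w=\Pi_0w$ is determined by its restriction to
$\tilde Pj=0$. Reading $\tL_0w=0$ modulo $I^2$ gives
$$ J^\a_mw\in I\ ,\qquad m\ge1\ . \eqno(7.6)$$
Since $\tL_{-1}w$ lies in the range of $\Pi_1$, it follows that
$\tL_{-1}w=\Pi_1\sum_\a j^\a_1\,\Pi_0J^\a_0w$.

The monomials of twist one are the $j^\a_1$ times those of twist zero. By
triangularity, the map $(w_\a)\mapsto\Pi_1\sum j^\a_1w_\a$, with
$w_\a=\Pi_0w_\a$, is a bijection onto the range of $\Pi_1$ at the next grade.
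It remains a bijection at large finite $k$. So there are operators $Y_\a(k)$ on
the range of $\Pi_0$ such that
$$ k\tL_{-1}\Pi_0=\Pi_1\sum_\a J^\a_{-1}Y_\a(k)\ ,\qquad
Y_\a(k)\to\Pi_0J^\a_0\Pi_0\ . $$
Apply $\tL_1$, and use $\tL_1\Pi_0=0$, which holds because $\tL_0\ge0$:
$$ 2k\tL_0\Pi_0=\sum_\a\Pi_0[\tL_1,J^\a_{-1}]\,Y_\a(k)\ . $$
Eq.(2.3b) for the currents gives
$[\tL_1,J^\a_{-1}]=[\tL_0,J^\a_0]+\tilde M^\a{}_bJ^b_0$, where
$\tilde M\to\tilde P$ is their conformal weight matrix. The first term drops
out because $\tL_0\Pi_0\to0$. Hence
$2k\tL_0\Pi_0\to\sum_\a(\Pi_0J^\a_0\Pi_0)^2$.

Finally, we express this operator on the restrictions to $\tilde Pj=0$. Let
$\g_\a=it_\a$. By (7.6), we may replace $iJ^\a_0$ by $J(\eta)$ for any
$\tilde P$-valued $\eta$ with $\eta(0)=\g_\a$. We choose $\eta=O(x)\g_\a$,
where
$$ O'=-\mu(j)\,O\ ,\qquad O(0)=1\ , \eqno(7.7a)$$
so that $\d_\eta$ preserves the condition $\tilde Pj=0$. The result is
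$$ 2k\tL_0\Pi_0\to-\cD\ ,\qquad\cD=\sum_\a X_\a^2 \eqno(7.7b)$$
$$ X_\a=\d_\a+(\T^1+\T^2)(\g_\a)\ ,\qquad\d_\a j=P[j,O\g_\a]\ . \eqno(7.7c)$$
The limit of (7.3) is then $\chi(-\cD)U_N=0$ for all $N$.

\section{Obstruction to Matrix Factorization}

We now show that this relation contradicts (7.1). For polynomial $j$, each
$\cD^lU(x)$ is obtained by solving linear differential equations with entire
coefficients, so its Taylor series may be summed at $x=1$. Writing $U=U(1)$, we
have by continuity
$$ \chi(-\cD)\,U=0 \eqno(8.1)$$
for all continuous $j:[0,1]\to\fp$. For such $j$, $U$ is unitary and $O$ is
orthogonal. An $O$ without argument will mean $O(1)$.

Let $\|\cdot\|$ be the supremum over the ball $\max_x|j(x)|\le R$, with
$R\ge1$. From (7.7c) and
$$ \d_\a O(x)=-O(x)\int_0^xO(x')^{-1}\mu(\d_\a j(x'))\,O(x')\,dx' \eqno(8.2)$$
we find by induction that any $l\ge1$ of the $\d_\a$, applied to $j(x)$, $O(x)$
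or $U$, give ${\cal O}(R^l)$.

Since $\d_\a j(x)$ is orthogonal to $j(x)$, the flow of $\d_\a$ is complete and
preserves the ball. Thus $X_\a$ generates isometries of $\|\cdot\|$. For the
functions $F=\cD^lU$ and their combinations, $\cD F$ is the uniform limit of
$\e^{-2}\sum_\a({\rm e}^{\e X_\a}+{\rm e}^{-\e X_\a}-2)F$. The triangle
inequality then gives $\|F-\lambda\cD F\|\ge\|F\|$ for $\lambda>0$. Applying
this to $F+\lambda\cD F$, we get
$\lambda\|\cD F\|\le2\|F\|+\lambda^2\|\cD^2F\|$, and hence an inequality of
Landau-Kallman-Rota type \cite{kr},
$$ \|\cD F\|^2\le8\,\|F\|\,\|\cD^2F\|\ . \eqno(8.3)$$

Put $n_l=\|\cD^lU\|$, so that $n_0=1$. We may take the degree $s$ of $\chi$ to
be at least two. By (8.3), the sequence $8^{l^2/2}n_l$ is log-convex, so
$n_l\le{\rm const}\cdot n_s^{l/s}$ for $l<s$. By (8.1),
$n_s\le{\rm const}\cdot\sum_{l<s}n_l$. The constants do not depend on $R$.
Therefore $n_1$ and $n_2$ stay bounded as $R\to\infty$.

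These two quantities can be computed. Eqs.(7.4a) and (7.5) give
$X_\a U=U\Theta_\a$, with $\Theta_\a=\T^1(O\g_\a)+\T^2(\g_\a)$. Writing
$\cD^lU=UF_l$ and $\cD_0=\sum_\a\d_\a^2$, we find
$$ F_1={\rm const}+2\sum_\a\T^1(O\g_\a)\T^2(\g_\a)
+\sum_\a\T^1\big((\d_\a O)\g_\a\big) \eqno(8.4a)$$
$$ F_2=\cD_0F_1+2\sum_\a\Theta_\a\,\d_\a F_1+F_1^2\ . \eqno(8.4b)$$
Here $F_1$ and $F_2$ are bounded, while $\d_\a^2F_1={\cal O}(R^3)$. Landau's
inequality $\|\d F\|^2\le4\|F\|\|\d^2F\|$ along the flow gives
$\d_\a F_1={\cal O}(R^{3/2})$. By (8.4b), $\cD_0F_1={\cal O}(R^{3/2})$ as well.

Multiply by $\T^2(\g_\b)$ and trace over the second representation. This
removes the last term of (8.4a) and shows that $\cD_0O={\cal O}(R^{3/2})$.
Differentiating $O^TO=1$ twice, we arrive at
$$ \sum_\a\tr(\d_\a O)^T(\d_\a O)=-\tr O^T\cD_0O={\cal O}(R^{3/2})\ .
\eqno(8.5)$$

On the other hand, take the constant background $j=R\xi$, with $\xi$ and $\g$
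as in (7.1) and $|\xi|=1$. Let $\d$ be the combination of the $\d_\a$
corresponding to $\g$. Then $O(x)={\rm e}^{-xR\mu(\xi)}$ fixes $\g$ and
commutes with $K$, and $\d j=R[\xi,\g]$. Eq.(8.2) gives
$$ \tr KO^{-1}\d O=-R\,\tr K\mu([\xi,\g])\ . $$
The left side of (8.5) therefore grows at least as $R^2$. This contradiction
completes the proof.

The criterion is sharp on the graph constructions \cite{gt}. Take $g=SO(d)$,
$d\ge5$, with generators $e_{ij}=E_{ij}-E_{ji}$. For diagonal $L$, the master
equation has the form $\lambda_{ij}(1-\lambda_{ij})={\cal O}(1/k)$, where
$\lambda=2kL$. By the implicit function theorem, each graph on $d$ vertices
determines one real solution at large $k$, with $\fp$ spanned by its edges.
These families are a standard source of irrational central charge.

Suppose first that the graph contains an induced path on four vertices, with
edges $12,23,34$ and non-edges $13,14,24$. Choose
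$$ \xi=e_{12}+e_{23}\ ,\qquad\g=e_{13}\ ,\qquad
[\xi,\g]=e_{12}-e_{23}\in\fp\ . $$
The span of $e_{13},e_{14},e_{24}$ is invariant under $\mu(e_{12})$ and
$\mu(e_{23})$. On this span $\mu(e_{23})$ vanishes, while $\mu(e_{12})$ rotates
the plane of $e_{14}$ and $e_{24}$. Let $K$ be $\mu(e_{12})$ on the span and
zero on its orthogonal complement. Then (7.1) holds, with trace $-2$.

If there is no such path, the graph is built from single vertices by disjoint
unions and complements \cite{sei}. These operations are addition of commuting
constructions and K-conjugation, so the construction is an A-S nest. The nest
correlators of Ref.~\cite{ho2} are products of a fixed number of matrices, each
depending on $\bz$ or on $z$ alone, and their ranks are bounded independently
of $k$. We have shown:

\medskip
{\em The four-point correlators of a graph construction have ranks bounded in
the level, for each fixed set of representations, if and only if the
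construction is an A-S nest. For every other graph, the matrix ansatz fails at
all sufficiently high levels.}

\section{An Example on $\bf SU(2)_4$}

The rank can also be infinite at a fixed level. To see this, we solve a
correlator of the continuous $c=\tilde c=1$ family on $SU(2)_4$
\cite{rus,mst}.

Let $\a_1+\a_2+\a_3=0$ be roots of $SU(3)$, with $\a_a^2=2$, and let $H(x)$ be
the Cartan current of $SU(3)_1$. In the conformal embedding
$SU(2)_4\subset SU(3)_1$, the current $J_a$ is the sum of the vertex operators
of $\pm\a_a$, and $:\!J_aJ_a\!:\;=\;:\!(\a_a\cdot H)^2\!:$. For orthonormal
vectors $e,\tilde e$ in the root plane, the family is
$$ T=\sum_a{2(e\cdot\a_a)^2-1\over12}:\!J_aJ_a\!:\;
=\tfrac12:\!(e\cdot H)^2\!:\ ,\qquad
\tilde T=\tfrac12:\!(\tilde e\cdot H)^2\!:\ . \eqno(9.1)$$
The spin-$\frac12$ field has weights $(\frac1{16},\frac1{16})$.

We take four such fields in the spin-1 channel, and sum (7.2) over a basis of
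$\cal E$. The spin-1 module is the sum of the Fock spaces with momenta $p$ in
the triplet class $\Lambda$ of $SU(3)$ weights. The state $|p\ra$ has weights
$h_p=(e\cdot p)^2/2$ and $\tilde h_p=(\tilde e\cdot p)^2/2$.

We exclude countably many directions $e$, so that no weight is of the
degenerate form $m^2/4$ and the $h_p$ are distinct mod 1. This is possible
because $\Lambda$ contains no pair $\pm p$. Each Fock space is then a single
summand of (2.1). The blocks are those of Zamolodchikov \cite{zam},
$$ F_h(u)={(16q)^h\over[u(1-u)]^{1/8}\,\theta_3(q)}\ ,\qquad
u={\theta_2^4(q)\over\theta_3^4(q)}\ . $$
Their coefficients are $\|c_p\|^2$, where $c_p=\la p|U$ is a linear form on
$\cal E$ and $U=\sum U_N$.

By irreducibility, the component of $U$ in each Fock space is $c_p$ times the
normalized state made by two $\mathbb Z_2$ twist fields at 0 and 1, since both
obey the same Virasoro Ward identities. That state is Gaussian
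\cite{zam,dfms}. With $t=(\sqrt x+\sqrt{x-1})^2$, the mean of the boson is
$p\log(t/4)$, and the regular part of its propagator is $-2\log(1-1/tt')$.
Wick's theorem gives
$$ \la p|J_a(x)\,U={\e_+c_{p-\a_a}(t/4)^m+\e_-c_{p+\a_a}(t/4)^{-m}\over
x(x-1)}\ ,\qquad m=\a_a\cdot p\ , $$
with cocycle phases $\e_\pm$.

By (2.3a), the left side is rational in $x$, with residue $c_p\T^1_a$ at $x=1$.
For $m\ne0$, invariance under $t\to1/t$ makes the two terms contribute equally
to this residue. Since $2\T^1_a$ is unitary,
$\|c_{p-\a_a}\|=4^{m-1}\|c_p\|$. The same holds with $\a_a$ reversed, and this
covers $m=0$ when applied at $p-\a_a$. Hence $\|c_p\|^2\propto16^{-p^2/2}$, and
the correlator is
$$ A(\bu,u)={{\rm const}\over[u(1-u)\bu(1-\bu)]^{1/8}\,\theta_3(q)\theta_3(\bar q)}
\sum_{p\in\Lambda}q^{(e\cdot p)^2/2}\,\bar q^{(\tilde e\cdot p)^2/2}\ .
\eqno(9.2)$$

The sum converges for all $|q|,|\bar q|<1$, which is the product of the two
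universal covers, in agreement with Section 6. Its weights occupy infinitely
many classes mod 1, so its rank is infinite.

\section{Conclusion}

For unitary constructions, the affine-Virasoro Ward identities have a unique
global solution, and this solution factorizes into Virasoro blocks on every
sheet. Of the two ans\"atze proposed in Ref.~\cite{ho1}, the symmetric one
always holds. The matrix ansatz fails at high level for every graph
construction which is not a nest, and for the generic member of the continuous
family on $SU(2)_4$.

Three questions are left open. First, our estimates use real non-negative
weights, and say nothing about non-unitary constructions. Second, for
irrational central charge we have proved only that the rank diverges with the
level when (7.1) holds, and not that it is infinite at each fixed level. Third,
the factors in (6.2) are chiral blocks. We have not assembled them into
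single-valued non-chiral correlators of the $L$ theory alone. The braid
relations (6.5), which now hold between convergent series, may be a starting
point for that problem.

\bigskip
\centerline{\bf Appendix: Growth of chiral vertex operators}
\bigskip

\noindent We prove the first bound in (3.1). It can also be drawn from general
theorems on sewing \cite{gui}, but current algebra allows a short direct
argument. It suffices to take $g$ simple, since in general the vertex operators
are finite sums of tensor products.

The A-S formula reads
$$ (2k+Q)L_0^g=\sum_a(J^a_0)^2+2{\cal H}\ ,\qquad
{\cal H}=\sum_{a,\,m\ge1}J^a_{-m}J^a_m\ , $$
where $Q>0$ is the adjoint Casimir. In a module of highest weight $\lambda$,
the weights at grade $N$ have squared length at most $|\lambda|^2+2kN$
(Ref.~\cite{kac}, Proposition 11.4). Hence
$2{\cal H}\ge QN-{\cal O}(\sqrt N)$. Also ${\cal H}>0$ at each grade $N\ge1$,
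by irreducibility. So $N\le b\,{\cal H}$ for some constant $b$.

Let $v$ run over the affine primary states. Let $\Phi$ have the blocks
$r^{N+N'}\phi(v,1)_{N'N}$ for $N+N'\le N_*$, and zero otherwise. Let
$Z(r)=\|\Phi\|^2$ be its squared Hilbert-Schmidt norm, summed over an
orthonormal basis of the $v$. For $m\ge1$, eq.(2.3a) gives
$$ J^a_m\Phi=r^{2m}\Phi J^a_m+r^m\Phi\T_a\ ,\qquad
\Phi J^a_{-m}=r^{2m}J^a_{-m}\Phi-r^m\Phi\T_a \eqno(A.1)$$
on the blocks of total grade at most $N_*-m$. The left sides vanish on all
other blocks. Define
$$ a_m^2=\sum_a\big(\|J^a_m\Phi\|^2+\|\Phi J^a_{-m}\|^2\big)\ . $$
Since $[J^a_m,J^a_{-m}]=km$, the same sum with $m\to-m$ equals
$a_m^2+2km\,Z\dim g$. Taking norms in (A.1), we find
$$ (1-r^{2m})\,a_m\le{\rm const}\cdot r^m\sqrt{mZ}\ . $$
Now $\sum a_m^2$ is the expectation value of $\cal H$ on the two sides of
$\Phi$, and $\frac r2Z'$ is that of $N+N'$. For $r\le r_0<1$ this gives
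$$ \tfrac r2\,Z'(r)\le b\sum_ma_m^2\le{\rm const}\cdot r^2Z(r)\ ,
\eqno(A.2)$$
with a constant independent of $N_*$. Integrating from $r=0$ bounds $Z(r_0)$
independently of $N_*$. Since $r_0$ is arbitrary, (3.1) follows for affine
primaries.

For descendants, $\phi(J^a_{-m}v,1)$ is the normal-ordered product of
$\phi(v,1)$ with a derivative of $J^a$. Between grades $N$ and $N'$ it has at
most $N+N'+1$ terms. Their coefficients grow polynomially, and so do the norms
of the current modes, by the A-S formula. The bound therefore extends to all
$v$ by induction.

\end{document}
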